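\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\co{\colon}
\newcommand\bZ{\mathbb{Z}}
\newcommand\supp{\operatorname{supp}}
\newcommand\lk{\operatorname{Lk}}
\newcommand\st{\operatorname{St}}
\newcommand\sm{\setminus}

\begin{document}

\title[The size and shape of anti-trees]{The size and shape of anti-trees containing right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a right-angled Artin group on $m$ generators admits a quasi-isometric group embedding into the right-angled Artin group on the opposite graph of a tree with maximum degree at most three and at most $2^{m-m^{1/2-o(1)}}$ vertices. The previous bound on the number of vertices was $m2^{m-1}$. We also prove that some of these groups require $2^{m-m^{2/3+o(1)}}$ vertices, whatever embedding is used. Finally, we show that the tree cannot always be taken to be a path, which proves a conjecture of Lee and Lee.
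\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph with vertex set $V(\Gamma)$ and edge set $E(\Gamma)$. Following Kim and Koberda \cite{KK15}, we let the edges record the pairs of generators that do \emph{not} commute. Thus the \emph{right-angled Artin group} on $\Gamma$ is
\[
G(\Gamma)=\langle V(\Gamma)\mid [u,v]=1\text{ whenever }\{u,v\}\notin E(\Gamma)\rangle .
\]
We write $|\Gamma|$ for the number of vertices of $\Gamma$.

\subsection{Main results}

A \emph{quasi-isometric group embedding} between finitely generated groups is an injective homomorphism which is a quasi-isometric embedding for the word metrics. Kim and Koberda proved that every $G(\Gamma)$ admits such an embedding into $G(T)$ for a tree $T$. If $|\Gamma|=m$, their tree has at most $2^{2^{(m-1)^2}}$ vertices. Lee and Lee \cite{LL16} lowered this to $m2^{m-1}$, which is the best earlier bound known to us. Katayama \cite{Kat17} arranged for $T$ to have maximum degree at most three, using at most $m2^m$ vertices.

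Our main result improves these bounds by a superpolynomial factor.

\begin{thm}\label{t:main}
There is a constant $c>0$ for which the following holds for all sufficiently large $m$. For each graph $\Gamma$ with $m$ vertices, there is a tree $T$ of maximum degree at most three such that
\[
\log_2|T|\le m-m^{1/2-c/\log\log m}
\]
and $G(\Gamma)$ admits a quasi-isometric group embedding into $G(T)$.
\end{thm}

The embeddings in \cite{KK15,LL16} come from a map of graphs $T\to\Gamma$, and send each generator to the product of its lifts. No embedding of that form gives Theorem~\ref{t:main}: for a complete graph $\Gamma$, it requires at least $2^{m-3}$ vertices (Lemma~\ref{l:halving}).

Lee and Lee report having looked for a polynomial bound on $|T|$. They proved a lower bound of $2^{m/4}$ for embeddings induced by immersions $T\to\Gamma$. Our second result applies to arbitrary embeddings, and agrees with Theorem~\ref{t:main} in the leading term.

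\begin{thm}\label{t:lower}
For all sufficiently large $m$, there is a graph $\Gamma$ with $m$ vertices such that every tree $T$ for which $G(T)$ contains a copy of $G(\Gamma)$ satisfies
\[
\log_2|T|\ge m-301\,m^{2/3}\ln m .
\]
\end{thm}

Let $\tau(m)$ be the least $N$ such that, whenever $|\Gamma|=m$, the group $G(\Gamma)$ embeds into $G(T)$ for some tree with at most $N$ vertices. The two theorems combine as follows.

\begin{cor}\label{c:tau}
We have $m^{1/2-o(1)}\le m-\log_2\tau(m)\le m^{2/3+o(1)}$. In particular, $\tau(m)^{1/m}\to2$.
\end{cor}

The degree in Theorem~\ref{t:main} cannot be lowered, even if the bound on $|T|$ is dropped. Let $L_n$ be the path on $n$ vertices. Let $T_{p,q,r}$ be the tripod whose legs have $p$, $q$ and $r$ vertices, not counting the center. Lee and Lee \cite{LL18} embedded $G(T_{2,2,2})$ into $G(L_{22})$, and asked whether every right-angled Artin group embeds into some $G(L_n)$. They conjectured that $G(T_{p,q,r})$ does not when $p,q,r$ are large. We prove this conjecture; one long leg is enough.

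\begin{thm}\label{t:path}
If $p\ge22$ and $q,r\ge2$, then $G(T_{p,q,r})$ does not embed into $G(L_n)$ for any $n$.
\end{thm}

Theorem~\ref{t:main} also reduces the number of strands needed in the braid group embedding of \cite{KK15}.

\begin{cor}\label{c:braid}
If $|\Gamma|=m$, then $G(\Gamma)$ admits a quasi-isometric group embedding into the pure braid group $P_n$ for some $n\le2^{m-m^{1/2-o(1)}}$.
\end{cor}

\subsection{Notes and references}

The proof of Theorem~\ref{t:main} starts from the surviving vertices of \cite{KK15} and from the recursion by which Lee and Lee construct them \cite{LL16}. Lemma~\ref{l:detect} and inequality~\eqref{e:edge} below restate those ideas. We add two ingredients. First, a square in $\Gamma$ allows two branches of the recursion to share a subgraph. Second, when no square is available, the recursion can be steered so that it tends to stop early. The shared subgraphs create cycles, which we remove by conjugation (Lemma~\ref{l:move}). That lemma is a form of the co-contraction and doubling constructions of \cite{Kim08,KK13}, and its use to reduce degrees is due to Katayama \cite{Kat17}.

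Theorems~\ref{t:lower} and~\ref{t:path} begin by splitting the images of generators into commuting factors, as in \cite{KK13}. Lemma~\ref{l:holes} is a version, for these factors, of a result of \cite{KK13} on extension graphs of weakly chordal graphs. Lemma~\ref{l:order} extends an observation of \cite{LL18} on conjugates of generators in $G(L_n)$. The halving in Lemma~\ref{l:halving} is the usual way to bound the treedepth of a forest. Lemma~\ref{l:random} is a standard use of Erd\H{o}s's deletion method \cite{Erd61}, in the form given in \cite{Kri95}. Its exponent is that of Spencer's bound for cycle-complete Ramsey numbers \cite{Spe77}.

We have not optimized the constants, and the gain in Theorem~\ref{t:main} is asymptotic. We do not close the gap between $1/2$ and $2/3$ in Corollary~\ref{c:tau}, and we prove no lower bound for the number of strands in Corollary~\ref{c:braid}.

\section{Preliminaries}

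Graphs are simplicial. They are finite, apart from universal covers and Bass--Serre trees. A set $S$ of vertices of $\Gamma$ also stands for the subgraph that it induces. Killing the other generators retracts $G(\Gamma)$ onto $G(S)$, so $G(S)$ is isometrically embedded. We write $\lk(v)$ for the set of neighbors of $v$, and $\st(S)$ for the union of $S$ with the set of its neighbors. A vertex \emph{touches} $S$ if it lies in $\st(S)$. Iterated commutators are left-normed.

The group $G(\Gamma)$ is an HNN extension of $G(\Gamma\sm v)$, whose stable letter $v$ centralizes $G(\Gamma\sm\st(v))$. Let $\|g\|_v$ be the number of letters $v^{\pm1}$ in a reduced word for $g$. The word length of $g$ is $\|g\|=\sum_v\|g\|_v$, and its \emph{support} is $\supp g=\{v: \|g\|_v>0\}$. An element of $G(\Gamma\sm v)$ commutes with $v$ exactly when its support misses $\lk(v)$. Suppose that
\begin{equation}\label{e:hnn}
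g=g_0v^{e_1}g_1\cdots v^{e_\ell}g_\ell,\qquad g_i\in G(\Gamma\sm v),\quad e_i=\pm1 .
\end{equation}
By Britton's Lemma \cite[Chapter IV]{LS}, we have $\|g\|_v=\ell$ if and only if $[g_i,v]\neq1$ whenever $e_i=-e_{i+1}$.

Every element $g$ has a cyclically reduced conjugate. The support of that conjugate depends only on $g$, and we call it the \emph{core} of $g$. We call $g$ \emph{connected} if its core is nonempty and connected. If $g\in G(A)$, then its core lies in $A$. Since $G(A)$ is the direct product of the groups $G(K)$ over the components $K$ of $A$, a connected element of $G(A)$ lies in one of the $G(K)$.

\begin{thm}[Servatius \cite{Ser89}]\label{t:cent}
Let $g$ be cyclically reduced, and let its support $S$ have components $S_1,\dots,S_j$. Write $g=g_1\cdots g_j$ with $g_i\in G(S_i)$. Then the centralizer of $g$ is
\[
\langle r_1\rangle\times\cdots\times\langle r_j\rangle\times G(\Gamma\sm\st(S)),
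\]
where $r_i\in G(S_i)$ and $g_i$ is a power of $r_i$.
\end{thm}

It follows that every element is a product of at most $|\Gamma|$ commuting connected elements, its \emph{factors}, and that its centralizer commutes with each factor. We will also use the following consequence.
\begin{itemize}
\item[(Z)] Let $c$ be connected and cyclically reduced, with support $S$. A connected element commuting with $c$ either is central in the centralizer of $c$, or lies in $G(K)$ for a component $K$ of $\Gamma\sm\st(S)$.
\end{itemize}

A \emph{map of graphs} $\pi\co\Lambda\to\Gamma$ sends adjacent vertices to adjacent vertices. It induces the homomorphism
\[
\pi^*\co G(\Gamma)\to G(\Lambda),\qquad v\mapsto\prod_{\pi(x)=v}x .
\]
We have $(\pi\circ\rho)^*=\rho^*\circ\pi^*$. If $\Lambda_0$ is an induced subgraph of $\Lambda$, then $(\pi|_{\Lambda_0})^*$ is $\pi^*$ followed by the retraction onto $G(\Lambda_0)$.

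\begin{lem}[cf.\ \cite{KK13}]\label{l:factor}
Suppose that $G(\Gamma)$ embeds into $G(\Delta)$. Then there are a graph $\Lambda$ with $|\Lambda|\le|\Gamma||\Delta|$, a map of graphs $\pi\co\Lambda\to\Gamma$ with $\pi^*$ injective, and connected elements $c_x\in G(\Delta)$ for $x\in V(\Lambda)$, such that $x$ and $y$ are adjacent if and only if $[c_x,c_y]\ne1$.
\end{lem}

\begin{proof}
Let $\psi$ be the embedding. The vertices of $\Lambda$ are the pairs $x=(v,c)$, where $v\in V(\Gamma)$ and $c$ is a factor of $\psi(v)$. Put $c_x=c$ and $\pi(x)=v$, and define adjacency as in the statement.

If $g$ and $h$ commute, then each factor of $g$ centralizes $h$, and hence commutes with each factor of $h$. So $\pi$ is a map of graphs. Composing $\pi^*$ with the homomorphism $x\mapsto c_x$ gives $\psi$, so $\pi^*$ is injective.
\end{proof}

\begin{lem}[cf.\ \cite{Kim08,KK13}]\label{l:move}
Let $o$ be a vertex of $\Delta$ and let $A\subseteq\lk(o)$. Form $\Delta'$ from $\Delta\sm o$ by making every vertex of $A$ adjacent to every vertex of $\lk(o)\sm A$. Then $G(\Delta')$ admits a quasi-isometric group embedding into $G(\Delta)$.
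\end{lem}

\begin{proof}
Put $f(a)=o^{-1}ao$ for $a\in A$, and $f(b)=b$ for the other vertices of $\Delta'$. If $a\in A$ and $b\notin A$ are not adjacent in $\Delta'$, then $b$ commutes with both $a$ and $o$. Hence $f$ defines a homomorphism $G(\Delta')\to G(\Delta)$.

Let $\Delta''$ have vertices $x_0,x_1$ for each $x\in\Delta\sm o$, with $x_0=x_1$ exactly when $x\notin\lk(o)$. Join $x_i$ to $y_j$ if $x$ and $y$ are adjacent in $\Delta$, or if $x,y\in\lk(o)$ and $i\ne j$. Exchanging subscripts is an automorphism $\iota$ of $\Delta''$. The assignment $x\mapsto x_0$, $o\mapsto\iota$ defines a homomorphism $G(\Delta)\to G(\Delta'')\rtimes\bZ/2$.

Its composition with $f$ sends $a\in A$ to $a_1$ and $b\notin A$ to $b_0$. These vertices induce a copy of $\Delta'$ in $\Delta''$, so the composition is a quasi-isometric group embedding. Homomorphisms between finitely generated groups are Lipschitz, so the same is true of $f$.
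\end{proof}

\section{Proof of Theorem~\ref{t:main}}

Fix a graph $\Gamma$. For a vertex $u$ and a set $R$ of vertices, write $N_R(u)=\lk(u)\cap R$. A \emph{position} is a pair $(v,R)$ with $v\in V(\Gamma)$ and $R\subseteq V(\Gamma)\sm v$.

\begin{defn}
Let $\pi\co\Lambda\to\Gamma$ be a map of graphs, let $(v,R)$ be a position, and let $v'\in\pi^{-1}(v)$. We say that $v'$ \emph{detects} $R$ if $[\pi^*(g),v']\ne1$ for every $g\in G(R)$ with $[g,v]\ne1$.
\end{defn}

\begin{lem}\label{l:detect}
In this setting, the following hold.
\begin{enumerate}
\item If $v'$ detects $R$, then it detects every subset of $R$. It continues to do so if $\pi$ is extended to a graph containing $\Lambda$ as an induced subgraph.
\item If $v'$ detects $R$, then $\|\pi^*(g)\|_{v'}=\|g\|_v$ for all $g\in G(R\cup\{v\})$.
\item Let $x\in R$, and let $x'\in\pi^{-1}(x)$ be adjacent to $v'$. If both $v'$ and $x'$ detect $R\sm x$, then $v'$ detects $R$.
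\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is clear, and the second follows by retracting onto $G(\Lambda)$.

For (2), write $g$ as in \eqref{e:hnn} with $\ell=\|g\|_v$ and $g_i\in G(R)$. We have $\pi^*(v)=uv'$, where $u\in G(\Lambda\sm v')$ commutes with $v'$. Hence $\pi^*(g)=h_0(v')^{e_1}h_1\cdots(v')^{e_\ell}h_\ell$, where $h_i\in G(\Lambda\sm v')$ is $\pi^*(g_i)$ times a power of $u$. If $e_i=-e_{i+1}$, then $[g_i,v]\ne1$, and therefore $[h_i,v']\ne1$. Britton's Lemma gives the claim.

For (3), let $g\in G(R)$ with $[g,v]\ne1$. If $x\notin\supp g$, then $[\pi^*(g),v']\neq1$ because $v'$ detects $R\sm x$. Otherwise $x'\in\supp\pi^*(g)$, by (2) applied to $x'$. Since $\pi^*(g)\in G(\Lambda\sm v')$, it does not commute with $v'$.
\end{proof}

We define \emph{square cacti} recursively. A single vertex is one. Given two disjoint square cacti, we obtain another by joining a vertex of the first to a vertex of the second. Given four, we obtain another by choosing a vertex in each and connecting these vertices by a $4$--cycle, called a \emph{square} of the cactus.

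For a position $(v,R)$, let $s(v,R)$ be the least number of vertices in a square cactus $\Lambda$ with a map of graphs $\Lambda\to\Gamma$ such that some lift of $v$ detects $R$. Put
\[
\sigma(v,R)=2^{-|R|}s(v,R).
\]
If $N_R(v)=\varnothing$, then $s(v,R)=1$.

\begin{lem}\label{l:rec}
If $x\in N_R(v)$, then
\begin{equation}\label{e:edge}
\sigma(v,R)\le\tfrac12\sigma(v,R\sm x)+\tfrac12\sigma(x,R\sm x).
\end{equation}
If $x,y\in N_R(v)$ are distinct and $z\in R$ is adjacent to both, then
\begin{equation}\label{e:square}
\begin{split}
\sigma(v,R)\le{}&\tfrac14\sigma(v,R\sm\{x,y\})+\tfrac14\sigma(x,R\sm\{x,z\})\\
&+\tfrac14\sigma(z,R\sm\{x,z\})+\tfrac18\sigma(y,R\sm\{x,y,z\}).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
For \eqref{e:edge}, take optimal cacti for the two positions on the right, and join their detecting vertices $v'$ and $x'$ by an edge. By Lemma~\ref{l:detect}, $v'$ now detects $R$.

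For \eqref{e:square}, take optimal cacti for the four positions on the right. Connect their detecting vertices by the square $v'x'z'y'$. We apply Lemma~\ref{l:detect}(3) four times.
\begin{itemize}
\item Both $x'$ and $z'$ detect $R\sm\{x,z\}$, so $x'$ detects $R\sm x$.
\item Both $y'$ and $z'$ detect $R\sm\{x,y,z\}$, so $y'$ detects $R\sm\{x,y\}$.
\item Both $v'$ and $y'$ detect $R\sm\{x,y\}$, so $v'$ detects $R\sm x$.
\item Both $v'$ and $x'$ detect $R\sm x$, so $v'$ detects $R$.
\end{itemize}
In each case, add the numbers of vertices and divide by $2^{|R|}$.
\end{proof}

By induction, \eqref{e:edge} shows that $s$ is finite and $\sigma\le1$. Write $N_R(v)=\{x_1,\dots,x_d\}$ and $R_i=R\sm\{x_1,\dots,x_i\}$. Iterating \eqref{e:edge} gives
\begin{equation}\label{e:star}
\sigma(v,R)\le2^{-|R|}+\sum_{i=1}^d2^{-i}\sigma(x_i,R_i).
\end{equation}

There are two ways to gain over the bound $\sigma\le 1$. The coefficients in \eqref{e:square} sum to $7/8$, and those in the sum in \eqref{e:star} add up to $1-2^{-d}$, which helps when $d$ is small. The next definition ensures that one of these gains occurs many times. Fix an integer $k\ge1$.

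\begin{defn}
Let $b$ be a real number. A \emph{$b$--reserve} for $(v,R)$ is a set $I\subseteq R$ with $|I|\ge b$ such that every $u\in R\cup\{v\}$ satisfies
\[
|N_I(u)|\le k\qquad\text{or}\qquad|N_R(u)|\ge2b .
\]
\end{defn}

Reserves are inherited in the following sense.
\begin{itemize}
\item[(H)] Let $I$ be a $b$--reserve for $(v,R)$. If $R'\subseteq R$, $|R\sm R'|\le j$ and $u\in(R\cup\{v\})\sm R'$, then $I\cap R'$ is a $(b-j)$--reserve for $(u,R')$.
\end{itemize}
Put
\[
\theta=1-\frac1{k2^{k+7}},\qquad M(b)=2^{k+3}\theta^b .
\]
Then $M$ is decreasing, $\theta^5\ge31/32$, and $\theta^k\ge1-2^{-k-7}$. The following is the main estimate.

\begin{lem}\label{l:key}
If $(v,R)$ has a $b$--reserve, then $\sigma(v,R)\le M(b)$. If moreover $|N_R(v)|\ge2b$, then $\sigma(v,R)\le\frac78M(b-3)$.
\end{lem}

\begin{proof}
The second bound implies the first, as $\theta^3\ge7/8$. We prove both by induction on $|R|$, for all real $b$ at once. If $\theta^b\ge1/4$, then $M(b)\ge4$, and both follow from $\sigma\le1$. This covers $R=\varnothing$. So assume that $\theta^b<1/4$. Let $I$ be the reserve, and use the notation of \eqref{e:star}. Call $h\in R$ \emph{heavy} if $|N_R(h)|\ge2b$.

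\smallskip
\emph{Case 1: $d\ge2b$.} If some vertex of $R$ has two neighbors in $N_R(v)$, then \eqref{e:square}, (H) and induction give $\sigma(v,R)\le\frac78M(b-3)$.

Otherwise every vertex of $R$ has at most one neighbor in $N_R(v)$. Then $\{x_{i+1},\dots,x_d\}$ is a $(2b-i)$--reserve for $(x_i,R_i)$. Since $|R|\ge2b$ and $\theta\ge3/4$, inequality \eqref{e:star} and induction give
\[
\sigma(v,R)\le2^{-2b}+M(2b)\sum_{i\ge1}(2\theta)^{-i}\le3M(2b)=3\theta^bM(b)\le\tfrac78M(b-3).
\]

In the remaining cases $d<2b$. Thus $|N_I(v)|\le k$, and only the first bound is required.

\smallskip
\emph{Case 2: some $x\in N_R(v)$ is adjacent to a heavy vertex $h$.} Put $R'=R\sm\{x,h\}$. Two applications of \eqref{e:edge} give
\[
\sigma(v,R)\le\tfrac12\sigma(v,R\sm x)+\tfrac14\sigma(x,R')+\tfrac14\sigma(h,R').
\]
All three positions have $(b-2)$--reserves by (H). Also $|N_{R'}(h)|\ge2b-1\ge2(b-2)$, so the second bound applies to the last position. Hence
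\[
\sigma(v,R)\le\tfrac34M(b-2)+\tfrac7{32}M(b-5)\le\tfrac{31}{32}M(b-5)\le M(b).
\]

\smallskip
\emph{Case 3: Case 2 does not hold, and there is a vertex $x\in N_R(v)\sm I$.} Deleting $x$ from $R$ changes neither $I$ nor the set $N_R(h)$ for any heavy vertex $h$. So $I$ is a $b$--reserve for both $(v,R\sm x)$ and $(x,R\sm x)$. Now \eqref{e:edge} and induction give $\sigma(v,R)\le M(b)$.

\smallskip
\emph{Case 4: $N_R(v)\subseteq I$.} Here $d\le k$, so each $(x_i,R_i)$ has a $(b-k)$--reserve by (H). Moreover $2^{-|R|}\le2^{-b}\le2^{-k-3}M(b)$. Inequality \eqref{e:star} and induction give
\[
\frac{\sigma(v,R)}{M(b)}\le2^{-k-3}+(1-2^{-k})\theta^{-k}\le2^{-k-3}+1-2^{-k-1}\le1.\qedhere
\]
\end{proof}

\begin{lem}\label{l:reserve}
Suppose that $|\Gamma|=m\ge5$ and $(k+1)!\ge m$. Put $b=\frac12\sqrt{m-1}$. Then $(v,V(\Gamma)\sm v)$ has a $b$--reserve for every vertex $v$.
\end{lem}

\begin{proof}
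Let $R=V(\Gamma)\sm v$, so that $|R|=(2b)^2$. Call a set of $k+1$ vertices \emph{bad} if it lies in $N_R(u)$ for some $u$ with $|N_R(u)|<2b$. There are at most $m(2b)^{k+1}/(k+1)!\le(2b)^{k+1}$ bad sets.

Select the vertices of $R$ independently, each with probability $1/(2b)$. The expected number selected is $2b$, and the expected number of bad sets that are entirely selected is at most one. Discard a vertex from each such bad set. For some outcome, at least $2b-1\ge b$ vertices remain, and they form a $b$--reserve.
\end{proof}

We can now prove an explicit form of Theorem~\ref{t:main}.

\begin{thm}\label{t:explicit}
Suppose that $|\Gamma|=m\ge5$ and $(k+1)!\ge m$. Then $G(\Gamma)$ admits a quasi-isometric group embedding into $G(T)$ for a tree $T$ of maximum degree at most three with
\[
|T|\le m\,2^{m+k+4}\exp\left(-\frac{\sqrt{m-1}}{k2^{k+8}}\right).
\]
\end{thm}

\begin{proof}
For each vertex $v$, choose an optimal square cactus in which a lift $v'$ of $v$ detects $V(\Gamma)\sm v$. Let $\pi\co\Lambda\to\Gamma$ be the disjoint union of these $m$ cacti. By Lemmas~\ref{l:key} and~\ref{l:reserve}, we have $|\Lambda|\le m2^{m-1}M(b)$ with $b=\frac12\sqrt{m-1}$. By Lemma~\ref{l:detect},
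\[
\|\pi^*(g)\|\ge\sum_v\|\pi^*(g)\|_{v'}=\sum_v\|g\|_v=\|g\|
\]
for every $g\in G(\Gamma)$. So $\pi^*$ is a quasi-isometric group embedding.

One square at a time, delete its four edges and join its four vertices to a new vertex $o$. Lemma~\ref{l:move} applies to each step, with $A$ a pair of opposite corners of the square. There are fewer than $|\Lambda|$ squares, and the result is a forest. Add one more vertex, joined to one vertex of each component. We obtain a tree $T_0$ with $|T_0|\le2|\Lambda|$ and a quasi-isometric group embedding $G(\Lambda)\to G(T_0)$.

Suppose that a vertex $t$ of the tree has degree at least four, and let $u_1,u_2$ be two of its neighbors. Delete the edges from $t$ to $u_1$ and $u_2$, and join a new vertex $o$ to $t,u_1,u_2$. Lemma~\ref{l:move} applies with $A=\{t\}$. This step lowers $\sum_t\max(\deg t-3,0)$ by one, and that sum is initially at most the number of leaves of $T_0$. We therefore reach a tree $T$ of maximum degree at most three with $|T|\le4|\Lambda|$. The stated bound follows from $\theta\le\exp(-1/(k2^{k+7}))$.
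\end{proof}

The least $k$ with $(k+1)!\ge m$ is $O(\log m/\log\log m)$. For this choice $k2^{k+8}=m^{O(1/\log\log m)}$, and Theorem~\ref{t:main} follows.

\section{Proof of Theorem~\ref{t:lower}}

We first treat embeddings induced by maps from forests. We then show that, when $\Gamma$ has girth at least five, every embedding of $G(\Gamma)$ into $G(T)$ yields one of these.

\begin{lem}\label{l:normal}
Let $\Gamma$ be nonempty and connected. If a homomorphism from $G(\Gamma)$ to a finite direct product is injective, then so is one of its coordinates.
\end{lem}

\begin{proof}
It suffices to show that any two nontrivial normal subgroups $N_1,N_2$ intersect nontrivially. If they do not, then they commute.

Let $U$ be the union of the supports of the elements of $N_2$. If some $u\notin U$ were adjacent to the support of $h\in N_2$, then $u$ would lie in $\supp(uhu^{-1})\subseteq U$. Hence $U=V(\Gamma)$.

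Choose a cyclically reduced $1\ne g\in N_1$, with support $S$. The centralizer of $g$ contains $N_2$, so Theorem~\ref{t:cent} forces $\st(S)=S$. Thus $S=V(\Gamma)$, and the centralizer is infinite cyclic. A nontrivial power of $g$ then lies in $N_2$, a contradiction.
\end{proof}

Let $a$ be a positive integer. A graph is \emph{$a$--joined} if there is an edge between any two disjoint sets of $a$ vertices. Complete graphs are $1$--joined.

\begin{lem}\label{l:halving}
Let $\Gamma$ be $a$--joined, with $|\Gamma|=m\ge3a$. If $F$ is a forest and $\pi\co F\to\Gamma$ is a map of graphs with $\pi^*$ injective, then $|F|\ge2^{m-3a}$.
\end{lem}

\begin{proof}
Let $W\subseteq V(\Gamma)$ with $|W|\ge3a$. Some component of $W$ has at least $a$ vertices. Otherwise a union of components would have between $a$ and $2a$ vertices, and would be joined to the rest of $W$. Call this component $W^*$. As $\Gamma$ is $a$--joined, we have $|W\sm W^*|<a$, so $W^*$ is unique. If $W_1\subseteq W$ and $|W_1|\ge3a$, then $W_1^*$ is connected and too large to miss $W^*$. Hence $W_1^*\subseteq W^*$.

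We prove the following by induction on $|W|$: if $F_0$ is an induced subgraph of $F$ and $(\pi|_{F_0})^*$ is injective on $G(W^*)$, then $|F_0|\ge2^{|W|-3a}$. The lemma is the case $W=V(\Gamma)$ and $F_0=F$.

The claim is clear for $|W|=3a$. For larger $W$, Lemma~\ref{l:normal} allows us to assume that $F_0$ is a tree. Choose a vertex $t$ such that every component of $F_0\sm t$ has at most $|F_0|/2$ vertices. Obtain $W_1$ by removing one vertex from $W$, namely $\pi(t)$ if it belongs to $W$. Then $(\pi|_{F_0})^*$ maps $G(W_1^*)$ injectively into $G(F_0\sm t)$. By Lemma~\ref{l:normal}, there is a component $F_1$ of $F_0\sm t$ such that $(\pi|_{F_1})^*$ is injective on $G(W_1^*)$. By induction, $|F_0|\ge2|F_1|\ge2^{|W|-3a}$.
\end{proof}

\begin{lem}\label{l:holes}
Let $T$ be a tree and $n\ge5$. There are no connected elements $c_1,\dots,c_n\in G(T)$ such that $[c_i,c_j]\ne1$ exactly when $i-j\equiv\pm1\pmod n$.
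\end{lem}

\begin{proof}
Suppose that such elements exist. After a conjugation, $c_1$ is cyclically reduced, with support $S$. The elements $c_3,\dots,c_{n-1}$ commute with $c_1$. There are at least two of them, and consecutive ones do not commute. By (Z), they all lie in $G(K)$ for a single component $K$ of $T\sm\st(S)$. Choose the counterexample so that $|K|$ is least.

Since $\st(S)$ is a subtree, exactly one edge joins a vertex $t\in\st(S)$ to a vertex $u\in K$. Then $t\notin S$, the set $K$ is a component of $T\sm t$, and $S$ lies in another component. Consequently a connected element of $G(T\sm t)$ commutes with $G(S)$ or with $G(K)$. So neither $c_2$ nor $c_n$ lies in $G(T\sm t)$.

Consider the Bass--Serre tree of the HNN splitting with stable letter $t$. Let $\omega$ be the vertex with stabilizer $G(T\sm t)$. It is fixed by $c_3,\dots,c_{n-1}$, and is moved by $c_2$ and by $c_n$. We claim that $c_3,\dots,c_{n-1}$ fix a common edge at $\omega$.

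For $i=2,n$, let $Y_i$ be the axis of $c_i$ if it is hyperbolic, and its fixed subtree otherwise. These subtrees meet, because $c_2$ and $c_n$ commute. Since $n\ge5$, each of $c_3,\dots,c_{n-1}$ commutes with $c_2$ or with $c_n$.
\begin{itemize}
\item Suppose that $\omega\notin Y_2\cup Y_n$. Then the geodesics from $\omega$ to $Y_2$ and to $Y_n$ begin with the same edge. An element which fixes $\omega$ and commutes with $c_2$ or $c_n$ fixes that edge.
\item Suppose instead that $\omega\in Y_2$; the case $\omega\in Y_n$ is symmetric. Then $c_2$ is hyperbolic. The element $c_n$ acts on the line $Y_2$ by a translation, which is nontrivial because it moves $\omega$. An element which fixes $\omega$ and commutes with $c_2$ or $c_n$ therefore fixes $Y_2$ pointwise.
\end{itemize}
This proves the claim.

The stabilizer of an edge at $\omega$ has the form $g\,G(T\sm\st(t))\,g^{-1}$ with $g\in G(T\sm t)$. Put $c_j'=g^{-1}c_jg$. Since $G(K)$ is a direct factor of $G(T\sm t)$, we obtain
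\[
c_3',\dots,c_{n-1}'\in G(K)\cap G(T\sm\st(t))=G(K\sm u),
\]
while $c_2',c_n'\notin G(T\sm t)$. If $c_2'$ commuted with $t$, then by (Z) it would be central in the centralizer of $t$, and so would commute with $c_3'$. Hence $[c_2',t]\ne1$, and similarly $[c_n',t]\ne1$.

Thus $t,c_2',\dots,c_n'$ is another counterexample. The corresponding component of $T\sm\st(t)$ lies in $K\sm u$, contradicting the minimality of $|K|$.
\end{proof}

\begin{thm}\label{t:joined}
Let $\Gamma$ be an $a$--joined graph of girth at least five, with $m\ge3a$ vertices. If $T$ is a tree and $G(\Gamma)$ embeds into $G(T)$, then $|T|\ge2^{m-3a}/m$.
\end{thm}

\begin{proof}
Take $\pi\co\Lambda\to\Gamma$ from Lemma~\ref{l:factor}. By Lemma~\ref{l:holes}, $\Lambda$ has no induced cycle of length five or more.

Suppose that some closed walk in $\Lambda$ has homotopically nontrivial image in $\Gamma$. A shortest such walk is an induced cycle, since a repeated vertex or a chord would split it into two shorter closed walks. It therefore has length at most four. But every closed walk of length at most four in $\Gamma$ is null-homotopic, a contradiction.

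Hence $\pi$ lifts to a map $\tilde\pi$ from $\Lambda$ to the disjoint union of the universal covers of the components of $\Gamma$. Let $F$ be the forest induced on its image, and let $p\co F\to\Gamma$ be the projection. Since $\pi^*=\tilde\pi^*\circ p^*$ is injective, so is $p^*$. Lemma~\ref{l:halving} gives $2^{m-3a}\le|F|\le|\Lambda|\le m|T|$.
\end{proof}

Theorem~\ref{t:lower} follows from Theorem~\ref{t:joined} and the next lemma.

\begin{lem}\label{l:random}
For all large $m$, there is an $a$--joined graph with $m$ vertices and girth at least five, where $a=\lceil100m^{2/3}\ln m\rceil$.
\end{lem}

\begin{proof}
Take a random graph on $m$ vertices with edge probability $\rho=m^{-2/3}/5$. Call a cycle \emph{short} if it has length three or four. Delete the edges of a maximal family of edge-disjoint short cycles. The remaining graph has girth at least five.

Fix disjoint sets $A,B$ of size $a$, and put $\mu=a^2\rho$. By Chernoff's bound, the original graph has more than $\mu/2$ edges between $A$ and $B$, except with probability at most $e^{-\mu/8}$. For large $m$, the expected number $\nu$ of short cycles using an edge between $A$ and $B$ satisfies
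\[
\nu\le a^2(m\rho^3+m^2\rho^4)\le\mu/100 .
\]
Let $j=\lceil\mu/8\rceil$. Edge-disjoint cycles occur independently. So the probability that $j$ of these cycles are present and edge-disjoint is at most
\[
\nu^j/j!\le(e\nu/j)^j\le e^{-j}\le e^{-\mu/8}.
\]
Outside this event, at most $4(j-1)<\mu/2$ edges between $A$ and $B$ are deleted.

There are at most $m^{2a}$ pairs $(A,B)$, and $\mu/8\ge\frac52a\ln m$. So the remaining graph fails to be $a$--joined with probability at most $2m^{-a/2}<1$.
\end{proof}

\begin{rem}
Theorem~\ref{t:joined} relates the gap in Corollary~\ref{c:tau} to a Ramsey problem. If there are $a$--joined graphs of girth at least five with $m$ vertices and $a=m^{1/2+o(1)}$, then the exponent $1/2$ in Theorem~\ref{t:main} is optimal.
\end{rem}

\section{Proof of Theorem~\ref{t:path}}

It suffices to treat $Y=T_{22,2,2}$, which is an induced subgraph of the other tripods in the statement. Denote its center by $o$. Denote its legs, read outward, by $a_1,\dots,a_{22}$, by $b_1,b_2$ and by $d_1,d_2$.

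Assume for a contradiction that $G(Y)$ embeds into $G(L_n)$. Take $\pi\co\Lambda\to Y$ and the elements $c_x$ from Lemma~\ref{l:factor}.

\begin{lem}\label{l:order}
There is a linear order on $V(\Lambda)$ such that any vertex lying between two vertices of a connected set $C\subseteq V(\Lambda)$ touches $C$.
\end{lem}

\begin{proof}
The core of $c_x$ is an interval of $L_n$. Order the vertices by the left endpoints of these intervals, breaking ties arbitrarily. It is enough to show that if $x<y<z$ and $c_y$ commutes with $c_x$ and $c_z$, then $c_x$ commutes with $c_z$.

Conjugate so that $c_y$ is cyclically reduced, with support $S$. Let $L^-$ and $L^+$ be the parts of $L_n\sm\st(S)$ to the left and to the right of $S$. We are done if $c_x$ or $c_z$ is central in the centralizer of $c_y$. Otherwise (Z) and the choice of order give $c_x\in G(L^-)$ and $c_z\in G(L^+)$, and these subgroups commute.
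\end{proof}

A set $U\subseteq V(\Lambda)$ \emph{carries} $w\in G(Y)$ if $\pi^*(w)\in G(U)$. Let $J(U_1,\dots,U_j)$ be the union of those components of $U_1\cup\dots\cup U_j$ that meet every $U_i$. If $U_i$ carries $w_i$ for each $i$, then $J(U_1,\dots,U_j)$ carries $[w_1,\dots,w_j]$. Indeed, on a component missing $U_i$, the coordinate of $\pi^*(w_i)$ is trivial, and hence so is that of the commutator.

\begin{defn}
A \emph{system} is a family of eleven pairs $(w_i,U_i)$ with the following properties.
\begin{enumerate}
\item The elements $w_i\in G(Y)$ freely generate a free group.
\item The set $U_i$ carries $w_i$.
\item Every component of $U_i$ contains a \emph{private} vertex, meaning one that touches no $U_j$ with $j\ne i$.
\end{enumerate}
\end{defn}

We construct a system, and then show that every system can be replaced by a smaller one. We use the Hopf property of finitely generated free groups. In particular, eleven generators of a free group of rank eleven form a basis.

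\begin{lem}\label{l:start}
A system exists.
\end{lem}

\begin{proof}
For $p\in\{2,4,\dots,22\}$, put
\[
g_p=[a_p,\dots,a_1],\qquad w_p=\bigl[o,g_p,[b_2,b_1],[d_2,d_1]\bigr].
\]

Let $N$ be the kernel of the retraction $G(Y)\to G(Y\sm o)$. It acts freely on the Bass--Serre tree associated with $o$, so it is free. It contains every $w_p$.

By downward induction on $i$, the commutator $[a_p,\dots,a_i]$ is nontrivial and has $a_i$ in its support. Hence $1\ne[o,g_p]\in N$. By Theorem~\ref{t:cent}, the centralizers of $[b_2,b_1]$ and $[d_2,d_1]$ lie in $G(Y\sm o)$, so they meet $N$ trivially. Therefore $w_p\ne1$.

Killing $a_p$ kills $w_p$ and fixes $w_q$ for $q<p$. So the free group $\langle w_2,\dots,w_p\rangle$ maps onto $\langle w_2,\dots,w_{p-2}\rangle$ with nontrivial kernel, and thus has larger rank. This proves (1).

Next, define
\begin{gather*}
A_p=J(\pi^{-1}(a_p),\dots,\pi^{-1}(a_1)),\qquad X_p=J(\pi^{-1}(o),A_p),\\
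B=J(\pi^{-1}(b_2),\pi^{-1}(b_1)),\qquad D=J(\pi^{-1}(d_2),\pi^{-1}(d_1)).
\end{gather*}
The set $U_p=J(J(X_p,B),D)$ carries $w_p$, which is (2).

Let $C$ be a component of $U_p$. It contains an edge from a component $D_0$ of $D$ to $J(X_p,B)$. The second endpoint of this edge lies over $o$, and hence in a component $X$ of $X_p$. We have $X\subseteq J(X_p,B)$. So $X\subseteq C$, and there is an edge from $X$ to a component $B_0$ of $B$. Choose $\alpha\in X$ over $a_p$, $\beta\in B_0$ over $b_2$, and $\delta\in D_0$ over $d_2$.

The vertex $\beta$ does not touch the connected set $X\cup D_0$, and $\delta$ does not touch the connected set $X\cup B_0$. By Lemma~\ref{l:order}, it is $\alpha$ that lies between the other two. We claim that $\alpha$ is private.

If $q\le p-2$, then $a_p$ does not touch $\pi(U_q)$, so $\alpha$ does not touch $U_q$. Suppose that $q\ge p+2$ and that $\alpha$ touches $U_q$. Since $p\ge2$, it must touch $A_q$, and so it belongs to a component $A'$ of $A_q$. Neither $\beta$ nor $\delta$ touches $A'$. By Lemma~\ref{l:order}, all of $A'$ lies between $\beta$ and $\delta$. In particular, a vertex of $A'$ over $a_q$ touches the connected set $B_0\cup X\cup D_0$. This is impossible, since $a_q$ does not touch the image of that set. This proves (3).
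\end{proof}

\begin{lem}\label{l:shrink}
For every system $(w_i,U_i)$, there is a system whose sets have union properly contained in $\bigcup_iU_i$.
\end{lem}

\begin{proof}
The union is nonempty because $\pi^*$ is injective. Pick a vertex $t$ in it. Then $t$ lies in at most two of the $U_i$. Otherwise it would lie in components $C_1,C_2,C_3$ of three different sets, with private vertices $z_1<z_2<z_3$ after relabeling. By Lemma~\ref{l:order}, $z_2$ would touch the connected set $C_1\cup C_3$, contrary to privacy.

Choose nine indices $i$ with $t\notin U_i$, and identify them with the points of the affine plane over the field with three elements. This plane has twelve lines. Each has three points, and two lines share at most one point. For eleven of the lines $\ell=\{i,j,k\}$, put
\[
w_\ell=[w_i,w_j,w_k],\qquad U_\ell=J(U_i,U_j,U_k).
\]
Then $U_\ell$ carries $w_\ell$ and omits $t$.

Let $H$ be the free group on the nine chosen $w_i$. The elements $w_\ell$ have nonzero images of distinct multidegrees in the free abelian quotient $\gamma_3(H)/\gamma_4(H)$ of the lower central series. So the free group that they generate surjects onto $\bZ^{11}$, and they form a basis of it.

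It remains to find private vertices. A component $C$ of $U_\ell$ contains components of $U_i$, $U_j$ and $U_k$. It therefore contains a private vertex of each of these sets in the old system. Relabel so that these vertices are $z_i<z_j<z_k$. We claim that $z_j$ is private in the new system.

Suppose that $z_j$ touches a component $C'$ of $U_{\ell'}$, where $\ell'\ne\ell$. By privacy in the old system, $j\in\ell'$, and hence $z_j\in C'$. It follows that $i,k\notin\ell'$, so neither $z_i$ nor $z_k$ touches $C'$. By Lemma~\ref{l:order}, all of $C'$ lies between $z_i$ and $z_k$. But $C'$ contains an old private vertex of $U_h$ for some $h\in\ell'\sm\ell$. By Lemma~\ref{l:order}, that vertex touches $C\subseteq U_i\cup U_j\cup U_k$, a contradiction.
\end{proof}

Since $\Lambda$ is finite, Lemmas~\ref{l:start} and~\ref{l:shrink} are incompatible. This proves Theorem~\ref{t:path}.

\section{Application to pure braid groups}

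Kim and Koberda show that, for each tree $T$, the group $G(T)$ admits a quasi-isometric group embedding into $P_n$ for some $n\le4|T|+2$ \cite{KK15}. The existence of such an embedding for some $n$ goes back to Crisp and Wiest \cite{CW07}.

\begin{proof}[Proof of Corollary~\ref{c:braid}]
Compose this embedding with the one in Theorem~\ref{t:main}. Passing from $|T|$ to $4|T|+2$ increases the base two logarithm by at most $3$, which is absorbed by the $o(1)$ term.
\end{proof}

\end{document}
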